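# Branch-and-bound for multiple knapsack: the exact exponent and a nearly optimal approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Encz, Mastrolilli and Vercesi showed that best-first branch-and-bound finds a $(1-\varepsilon)$-approximate solution to the multiple knapsack problem, with $n$ items and $m$ knapsacks, after $(nm)^{O(m/\varepsilon^2)}$ nodes. We show that the exact exponent of $n$ for their algorithm is $\lceil m(1-\varepsilon)/\varepsilon\rceil$. We then give a branch-and-bound algorithm that needs only $2^{O(\varepsilon^{-1}(\log\log(1/\varepsilon))^2)}$ nodes, for all $n$ and $m$. Its running time improves on the fastest known approximation scheme for the problem, Jansen's $2^{O(\varepsilon^{-1}\log^4(1/\varepsilon))}+\mathrm{poly}$. Under the Exponential Time Hypothesis (ETH), the exponent is optimal up to the $(\log\log(1/\varepsilon))^2$ factor.

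## 1. Introduction

An instance $I$ of the multiple knapsack problem (MKP) has $n$ items with weights $w_j$ and profits $p_j$, and $m$ bins (knapsacks) with capacities $C_i$. The goal is to pack a set of items of maximum total profit, denoted OPT. We write $|I|$ for the encoding length.

### Previous results

**Branch-and-bound.** Encz, Mastrolilli and Vercesi [4, Theorem 1] analyse a standard best-first algorithm $A^{\rm knap}_\alpha$. It returns an $\alpha$-approximation after $O(n^{c'+1}m^{c'})$ nodes, where
$$c'=1+\max\Big\{\frac{m\alpha}{(1-\alpha)^2},\ \frac{m+1}{1-\alpha}\Big\}.$$

**Arbitrary algorithms.** Chekuri and Khanna [2] gave a PTAS, and Jansen [8] gave an EPTAS. The best known running time, due to Jansen [9] and still listed as the record in 2026 [3], is
$$2^{O(\varepsilon^{-1}\log^4(1/\varepsilon))}+|I|^{O(1)}.$$
Jansen also obtained $\log^2$ in place of $\log^4$ under a modified round-up conjecture for bin packing; a recent preprint [14] disproves that conjecture. The recent $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}+O(n)$ scheme for makespan minimization [10] enlarges capacities, which MKP does not allow.

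**Lower bounds.** Already for $m=2$, there is no FPTAS unless P = NP [1, 2], so the FPTAS mentioned in [4] applies only to $m=1$. Also for $m=2$, ETH excludes running time $2^{o(1/\varepsilon)}|I|^{O(1)}$ [11].

### New results

The first result settles the complexity of the algorithm of [4].

**Theorem 1.** Let $0<\alpha<1$ and $c=\lceil m\alpha/(1-\alpha)\rceil$. The algorithm $A^{\rm knap}_\alpha$ branches at most $\sum_{k=0}^{c-1}m^k\binom{n}{k+1}$ times. For every $n\ge c+m-1$, some instance forces at least $\binom{n-m+1}{c}$ branchings. For fixed $m$ and $\alpha$, the worst-case tree therefore has $\Theta(n^c)$ nodes.

For $m=5$ and $\alpha=0.97$, a setting used in the experiments of [4], the exponent drops from more than 5000 to 162.

The lower bound holds for every choice of branching item and every node order. Our main result avoids it by branching on *slots* instead of items. Like the scheduling algorithms of [4, Sections 4–5], it discards nodes that repeat an earlier state.

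**Theorem 2.** There is a deterministic best-first branch-and-bound algorithm for MKP, with $m$ part of the input, that returns a $(1-\varepsilon)$-approximation after generating at most
$$N(\varepsilon,m)=2^{O\left(\varepsilon^{-1}\log^2\left(2+\min\{m,\ \log(1/\varepsilon)\}\right)\right)}$$
nodes. Its running time is $N(\varepsilon,m)^{O(1)}+|I|^{O(1)}$. In particular, for arbitrary $m$ it runs in time
$$2^{O(\varepsilon^{-1}(\log\log(1/\varepsilon))^2)}+|I|^{O(1)}.$$
For each fixed $m\ge2$ it runs in time $2^{O(1/\varepsilon)}+|I|^{O(1)}$, which is optimal under ETH.

The main new ingredient is Lemma 6. Linear grouping [5] rounds $K$ items to about $K/t$ sizes at the price of losing $t$ items. When the bins are few, we save a polylogarithmic factor in the number of types by prescribing only the *average* weight of the items placed in slots of each type. This makes all but the most profitable items cheap to enumerate. The surrounding framework of profit classes, blocks of bins and a configuration LP follows [2, 8, 9].

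## 2. Proof of Theorem 1

We first recall $A^{\rm knap}_\alpha$. A node $v$ has placed some items in specified bins and has excluded some others. Its bound $UB(v)$ is the optimum of the LP relaxation, computed by Dantzig's rule. This solution has at most $m$ split, or *critical*, items. Dropping them gives a feasible solution, whose profit we call $LB(v)$. The incumbent is the best feasible solution found so far, so its profit is at least $LB(v)$ for every generated node.

The algorithm selects an active node of largest bound, and stops if the incumbent is at least $\alpha$ times that bound. Otherwise it branches on the most profitable critical item $j(v)$. There are $m$ children that place this item and one that excludes it. Children that are infeasible or cannot beat the incumbent are pruned.

**Upper bound.** A child's bound is at most its parent's, so the bounds of successively branched nodes do not increase. Let $U$ be the bound of the last branched node. When that node was selected, the incumbent was below $\alpha U$. Hence every branched node $v$ satisfies
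$$UB(v)\ge U\qquad\text{and}\qquad LB(v)<\alpha U.$$
Since $UB(v)-LB(v)\le m\,p_{j(v)}$, every branching item has profit greater than $(1-\alpha)U/m$.

Suppose the path to a branched node $v$ places $k$ items. Their profits are included in $LB(v)$, so $k(1-\alpha)U/m<\alpha U$. Thus $k\le c-1$. A branched node has depth at most $n-1$, so the number of branched nodes is at most
$$\sum_{k=0}^{c-1}\sum_{d=0}^{n-1}\binom dk m^k=\sum_{k=0}^{c-1}m^k\binom n{k+1}.$$

**Lower bound.** We adapt Jeroslow's example [12]. Take $n$ items of profit 1 and weight $W$. Let $C_1=cW-1$ and $C_2=\dots=C_m=W-1$. Then $\mathrm{OPT}=c-1$.

The definition of $c$ gives $c-1<\alpha(c-1+m)$. Choose $W$ so large that $U=c-1+m-m/W$ satisfies $\mathrm{OPT}<\alpha U$. Every feasible node with at most $n-(c-1+m)$ exclusions has bound $U$. Such a node is never pruned, and the algorithm cannot stop while it is active. So all these nodes are branched. Those that place exactly $c-1$ items, all in bin 1, number
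$$\sum_{d=c-1}^{n-m}\binom d{c-1}=\binom{n-m+1}{c}.\qquad\square$$

## 3. Three tools

The incidence matrix of the union of two laminar families is totally unimodular [15, Chapter 41]. This gives the following lemma, which we use in the manner of Shmoys and Tardos [16].

**Lemma 3.** Let $z\in[0,1]^X$, and let two laminar families on $X$ and a linear objective be given. In polynomial time one can find $Z\subseteq\operatorname{supp}z$ whose objective value is at least that of $z$, and such that
$$\lfloor z(A)\rfloor\le|Z\cap A|\le\lceil z(A)\rceil$$
for every set $A$ in either family.

Suppose that all prefixes of an ordered set $Y\subseteq X$ belong to one of the families. Then the lemma has the following consequence.

> $(*)$ After deleting the first element of $Z\cap Y$, if there is one, every prefix $A$ contains at most $z(A)$ elements of $Z$. If costs $c_j\ge0$ are nonincreasing along $Y$, summation by parts shows that the remaining elements cost at most $\sum_{j\in Y}c_jz_j$.

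The next lemma is a form of the Hardy–Littlewood–Pólya majorization theorem [7].

**Lemma 4.** Let $d_1,\dots,d_\nu,e_1,\dots,e_\nu\ge0$ and $0\le\gamma\le1$. Suppose that
$$\sum_i\min(u,e_i)\ge\gamma\sum_j\min(u,d_j)\qquad\text{for all }u\ge0.$$
Then there is a matrix $P\ge0$ with $\sum_iP_{ij}=\gamma$ for all $j$, and with $\sum_jP_{ij}\le1$ and $\sum_jP_{ij}d_j\le e_i$ for all $i$.

*Proof.* Otherwise Farkas' lemma gives $\alpha_i,\beta_i\ge0$ such that $f(x)=\min_i(\alpha_i+\beta_ix)$ satisfies
$$\gamma\sum_jf(d_j)>\sum_i(\alpha_i+\beta_ie_i)\ge\sum_if(e_i).$$
On $[0,\infty)$ the function $f$ is nonnegative, nondecreasing, concave and piecewise linear. On any bounded interval $[0,b]$ it is therefore a nonnegative combination of the constant 1 and functions $\min(u,\cdot)$. This contradicts the hypothesis. $\square$

The *configuration LP* of a bin packing instance covers the items fractionally by multisets of item sizes that fit in one bin.

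**Theorem 5** (Karmarkar and Karp [13]; see also [17, Section 4.6]). A bin packing instance whose configuration LP has value $f$ can be packed into $f+O(\log^2(2+f))$ bins in deterministic polynomial time.

## 4. Rounding to few slot types

From now on, weights and capacities are positive: items of weight zero can be packed for free, and bins of capacity zero can then be removed.

Fix integers $k\ge2$ and $\lambda\ge H:=k(k+2)$. Put
$$\kappa=2^k,\qquad \eta=\lambda^{-6}.$$

A *slot* has a *type* $\tau=(a,e,\sigma)$ with $a\ge0$ and $0\le e\le\sigma$. Informally, it takes one item of weight at most $a+\sigma$, and the items in slots of this type exceed $a$ by at most $e$ on average. If $\sigma=0$, the slot is *rigid* and has *size* $a$.

The *volume* of a slot and the *load* of a multiset $S$ of slots are
$$v(\tau)=a+e+2\eta\sigma,\qquad \operatorname{load}(S)=\sum_{\tau\in S}v(\tau)+\lambda^7\max_{\tau\in S}\sigma.$$
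The empty multiset has load 0. Load is subadditive.

A *plan* is a multiset of slots, with $n_\tau$ slots of type $\tau$, in which every nonrigid type that occurs has $n_\tau\ge1/\eta$. A *filling* of a plan is a vector $x_{j\tau}\ge0$ with $\sum_\tau x_{j\tau}\le1$ for each item $j$, such that for each type $\tau=(a,e,\sigma)$,
$$x_{j\tau}=0\ \text{ if }w_j>a+\sigma,\qquad \sum_jx_{j\tau}\le n_\tau,\qquad \sum_j(w_j-a)^+x_{j\tau}\le n_\tau e.\tag{1}$$

**Lemma 6.** Let a set $J$ of $K\le\kappa$ items, with maximum weight $W$, be distributed among $\mu$ bins. Let $t\ge\lambda^{16}$ be an integer. There is a plan, with its slots distributed among the same bins, such that:

1. In each bin, the load of the slots is at most the weight of the items of $J$ in that bin.
2. The plan has a filling by items of $J$ with $\sum_{j,\tau}x_{j\tau}\ge K-23t$.
3. The plan has $O\big(K/(\lambda t)+\mu/\lambda+\lambda^4\big)$ types.
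4. Put $\rho=W2^{-H}\lambda^{-3}$. In every type, each of $a$, $\sigma$ and $e/(1-7\eta)$ has the form $z\rho$ or $w_j-z\rho$, with $j\in J$ and an integer $0\le z\le2^H\lambda^3$.

*Proof.* Scale so that $W=1$. Note that $\lambda\ge8$, and put
$$s=\lambda t,\qquad \ell=\lambda^5t,\qquad q=\lambda^{13},\qquad g=\lambda^3.$$

**Step 0: very light items.** Discard one heaviest item. In its place, put a rigid slot of size $1/\kappa$ for each item of weight at most $1/\kappa$, and fill the slot with that item. These slots have total size at most 1. From now on we consider only the other items, whose weights lie in $(1/\kappa,1]$.

**Accounting.** Replace each item by a rigid slot of the same size in the same bin. We will modify these slots.

At all times, a slot of type $(a,e,\sigma)$ carries *seats*: a finitely supported probability distribution on $[a,a+\sigma]$ with mean at most $a+e$. A rigid slot thus has one seat of mass 1 at $a$. Any fractional assignment of items to seats at least as large as the items, respecting the seat masses, is a filling.

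Let $\Phi(y)$ be the total mass of seats of size at least $y$. Initially this is the number of items of weight at least $y$. Say that a modification *costs* $T$ if it lowers $\Phi(y)$ by at most $T$ for every $y$.

Suppose the total cost is $T$. Then every set $A$ of items has seats of mass at least $|A|-T$ that fit its lightest member. By the fractional Hall theorem, all but $T$ units of items can be assigned. For property 2 it therefore suffices to keep the total cost at most $22t$.

To *group rigid slots by $r$* means to sort them, cut the list into runs of $r$ (the last may be shorter), and shrink each slot to the smallest size in its run. This costs $r$, because each $y$ satisfies $\min<y\le\max$ for at most one run.

**Step 1: clusters.** For $h\ge1$, an *$h$-cell* is an interval $(i\kappa^{-h},(i+1)\kappa^{-h}]$ with $i$ an integer. For each item, take the least $h\ge2$ such that its $h$-cell contains more than half of the items in its $(h-1)$-cell. Since $K\le2^k$, such an $h\le k+2$ exists.

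All items of that $h$-cell obtain the same $h$. They form a *cluster* of *level* $h$. We use three properties:

- The clusters partition the items, and their cells are disjoint.
- Each $(h-1)$-cell contains at most one cluster of level $h$.
- There are at most $\lambda$ levels.

A cluster is *large* if it has more than $\ell$ items, and *small* otherwise.

**Step 2: large clusters.** Here we shrink a few slots in order to enlarge many others. The enlarged slots pay for grouping by $s$ instead of $t$.

In each large cluster $Q$, call the $\lceil|Q|/\lambda\rceil$ lightest items *low*. Their number is between $2s$ and $2|Q|/\lambda$. A *team* is a set of $q$ low items that lie in one bin and whose clusters have the same level. Choose a maximal family of disjoint teams that uses at most $2s$ items from each cluster. A large cluster is *good* if at least $s$ of its items are used, and *bad* otherwise.

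For each bin and level, fewer than $q$ unused low items belong to bad clusters. Otherwise another team could be added, since $q\le s$. A bad cluster $Q$ has at least $|Q|/(2\lambda)$ unused low items. Hence the bad clusters contain at most $2\lambda\cdot\mu\lambda q=2\mu\lambda^{15}$ items.

Apply Lemma 3 to the vector that equals $1/q$ on the used items, with the teams and the clusters as the two families. This selects exactly one *leader* in each team, and at most $\lceil2s/q\rceil\le t/\lambda$ leaders in each cluster. Now make three modifications.

- **(a)** Shrink the slot of each leader of level $h$ by $\kappa^{1-h}$. Its size stays positive.
- **(b)** Enlarge the slot of every other team member to the right endpoint of its cluster's cell.
- **(c)** In each good cluster, group the slots of the non-low items by $s$.

A team of level $h$ has at most $K\le\kappa$ members, and each grows by at most $\kappa^{-h}$. So (a) compensates for (b), and no bin's load increases.

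In (a), a leader of level $h$ affects $\Phi(y)$ only if its weight lies in $[y,y+\kappa^{1-h})$. This interval meets at most two $(h-1)$-cells, and hence at most two clusters of level $h$. So (a) costs $\lambda\cdot2\cdot t/\lambda=2t$.

Suppose (c) lowers $\Phi(y)$. Then $y$ lies in the cell of a unique good cluster, above all its low items, and the decrease is at most $s$. In this cluster, (b) raises at least $s-t/\lambda$ slots from below $y$ to at least $y$. So (b) and (c) together cost $t$.

The slots grouped in (c) have at most $2K/s$ sizes. Call all other slots from large clusters *leftover*. There are at most $2K/\lambda+2\mu\lambda^{15}$ of them.

**Step 3: small clusters.** In this step we count only the items of small clusters.

*Windows.* Call a dyadic interval $(i2^{-r},(i+1)2^{-r}]\subseteq(0,1]$ *eligible* if $i\ge1$ and it contains between 1 and $\ell$ items. The cell of every small cluster is eligible. The maximal eligible intervals are called *windows*. They are disjoint, cover the items, and have lengths $2^{-r}$ with $1\le r\le H\le\lambda$.

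The dyadic parent of a window either starts at 0 or contains more than $\ell$ items. There are at most $1+K/\ell$ such intervals of each length. So the number of windows is
$$N\le2\lambda(1+K/\ell).$$

Apply the following two rules for as long as they remove something:

- If a window has fewer than $t$ remaining items, remove them.
- If a bin has fewer than $q$ remaining items in windows of some given length, remove them.

At most $Nt+\mu\lambda q$ items are removed. Their slots are unchanged and become leftover.

*Grids.* Consider a window $(a+\delta,a+2\delta]$, where $a\ge0$, that still has $\nu>0$ items. Then $t\le\nu\le\ell$. Put $d_j=w_j-a\in(\delta,2\delta]$.

Form a grid from $g+1$ equally spaced points of $[\delta,2\delta]$, including both endpoints, together with every $\lceil\nu/g\rceil$-th of the sorted values $d_j$. The grid has at most $2g+1$ points. Each *gap*, meaning an open interval between consecutive grid points, has length at most $\delta/g$ and contains at most $\nu/g$ of the $d_j$.

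For $d_j$ in a gap, let $z_j\in(0,1)$ be its relative position in that gap. Apply Lemma 3 to $z$, for all windows at once. The first family consists of the item sets of the gaps. The second consists of the prefixes of each bin's items, sorted by nonincreasing gap length. Let $\bar d_j$ be the upper endpoint of the gap if $j$ is selected, and the lower endpoint otherwise. If $d_j$ is a grid point, let $\bar d_j=d_j$.

*New slots.* If the value $\bar d_j$ occurs at least $1/\eta$ times in its window, put $e_j=(1-7\eta)\bar d_j$ and give the slot of $j$ the type $(a,e_j,2\delta)$. Otherwise call $j$ *rare*, put $e_j=0$, and make its slot rigid of size $a$. Every nonrigid type now occurs at least $1/\eta$ times, as a plan requires.

*Loads.* Since $\bar d_j\ge\delta$, in both cases the new volume is at most $a+\bar d_j-3\eta\delta$.

Fix a bin with remaining items, and let $\delta^*$ be the largest window length among them. By $(*)$, we have $\sum\bar d_j\le\sum d_j+\delta^*$ over this bin. At least $q$ of its items lie in windows of length $\delta^*$. Its total volume therefore drops by at least
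$$3q\eta\delta^*-\delta^*=(3\lambda^7-1)\delta^*\ge\lambda^7\cdot2\delta^*.$$
This pays for the term $\lambda^7\max\sigma$ in the load.

*Seats.* Fix a window. For every $u\ge0$ we claim
$$\sum_j\min(u,\bar d_j)\ge\sum_j\min(u,d_j)-(1+\eta\nu)\min(u,\delta).\tag{2}$$
For $u\le\delta$ the two sums are equal. For $u>\delta$, consider the gaps separately.

- In a gap below $u$, the number of items rounded up is at least $\sum z_j-1$. The loss is thus at most the length of the gap. All such gaps together lose at most $\delta$.
- A gap above $u$ loses nothing.
- A gap containing $u$ loses at most $(\nu/g)(\delta/g)=\eta\nu\delta$.

This proves (2).

There are at most $(2g+1)/\eta\le3\lambda^9$ rare items. Replacing $\bar d_j$ by 0 for one of them loses at most $2\min(u,\delta)$. Moreover, $1+6\lambda^9\le\lambda^{10}\le\eta\nu$. So the loss in (2) and the loss from rare items total at most
$$2\eta\nu\min(u,\delta)\le2\eta\sum_j\min(u,d_j).$$
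Scaling the remaining values by $1-7\eta$ gives
$$\sum_j\min(u,e_j)\ge(1-9\eta)\sum_j\min(u,d_j)\qquad\text{for all }u\ge0.$$

Take $P$ from Lemma 4 with $\gamma=1-9\eta$. Give slot $i$ a seat of mass $P_{ij}$ at $w_j=a+d_j$ for each $j$, and put its remaining mass at $a$. These seats are valid. In particular, if $e_i=0$, then row $i$ of $P$ is zero.

The net effect is to move mass $9\eta$ from each $w_j$ down to $a$. This lowers $\Phi(y)$ by at most $9\eta\ell$, and only for $y\in(a,a+2\delta]$. A given $y$ is affected by at most two windows of each length. So Step 3 costs $2\lambda\cdot9\eta\ell=18t$.

**Step 4: leftover slots.** These slots are rigid, and there are at most $2K/\lambda+3\mu\lambda^{15}+Nt$ of them. Group them by $t$. This costs $t$, increases no load, and leaves at most $2K/(\lambda t)+3\mu/\lambda+N+1$ sizes.

**Conclusion.** Property 1 was maintained throughout. The total cost is $2t+t+18t+t=22t$, which gives property 2.

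Step 3 creates at most $(2g+2)N\le8\lambda^4+8K/(\lambda t)$ types. Adding the sizes from Steps 0, 2 and 4 gives property 3.

Finally, all cell endpoints, window endpoints and equally spaced grid points are multiples of $\rho$. Every other value used is an item weight minus such a multiple. This gives property 4. $\square$

## 5. From a plan to a packing

Use a $1/2$-approximation [2] to scale the profits so that $1/2\le\mathrm{OPT}\le1$; the case $\mathrm{OPT}=0$ is trivial. It then suffices to find a solution of profit $\mathrm{OPT}-O(\varepsilon)$.

We may assume that $E:=1/\varepsilon=2^L$ for a sufficiently large integer $L$. Set
$$M=EL^2,\qquad\mu=\min(m,M),\qquad\Lambda=\min(\mu,L^{81}),\qquad k=3L,\qquad\lambda=L^5.$$
Thus $\kappa=E^3$ and $\lambda\ge k(k+2)$.

Sort the bins by nonincreasing capacity. Cut the list into *blocks* $B_0,B_1,\dots$ of $M$ bins each, except that the last may be smaller. The $\mu$ bins of $B_0$ are the *main* bins.

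An item is *big* if $p_j>\varepsilon/\Lambda$, *tiny* if $p_j\le\varepsilon/\mu$, and *medium* otherwise.

A plan $\Pi$ is *packable* if its slots can be distributed among the main bins so that no load exceeds its bin's capacity. Put
$$R(\Pi)=\sum_{i\in B_0}C_i-\sum_\tau n_\tau v(\tau).$$
For $R(\Pi)\ge0$, the linear program $\mathrm{LP}(\Pi)$ has three kinds of nonnegative variables:

- $x_{j\tau}$, subject to (1);
- $x_{j0}$ for tiny items $j$, subject to $\sum_jw_jx_{j0}\le R(\Pi)$;
- $y_{iS}$ for each bin $i\notin B_0$ and each item set $S$ of weight at most $C_i$, subject to $\sum_Sy_{iS}\le1$.

The total use of item $j$ is $x_{j0}+\sum_\tau x_{j\tau}+\sum_i\sum_{S\ni j}y_{iS}$, and it must be at most 1. The objective is the total profit. We also write $\mathrm{LP}(\Pi)$ for the optimal value.

This is a packing LP with polynomially many rows, and pricing a column $y_{iS}$ is a knapsack problem. The ellipsoid method, with a knapsack FPTAS as approximate separation oracle, finds a $(1-\varepsilon)$-approximate solution in polynomial time, as in [6, 13]. Indeed, a dual point accepted by the oracle becomes feasible when its bin variables are divided by $1-\varepsilon$. In this section, "polynomial" refers to $|I|$, $E$ and the size of the plan.

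**Lemma 7.** Given a packing of the slots of $\Pi$ and a solution of $\mathrm{LP}(\Pi)$ of value $V$, one can compute an MKP solution of profit at least $(1-O(\varepsilon))V-\varepsilon$ in polynomial time.

*Proof.* The LP solution sends items fractionally to *destinations*: the types $\tau$, the symbol 0, and the blocks $B_1,B_2,\dots$. Apply Lemma 3 to the item–destination pairs, with profit as the objective. The first family groups the pairs by item. The second consists of the prefixes of each destination's pairs, sorted by nonincreasing weight.

Each item now has at most one destination, and the total profit is at least $V$. We pack the three kinds of destinations in turn.

**Slots.** Type $\tau$ receives at most $n_\tau$ items. Add items of weight zero until it has exactly $n_\tau$. Each item has *excess* $(w_j-a)^+\in[0,\sigma]$. By $(*)$, the total excess is at most
$$n_\tau e+\sigma\le n_\tau(e+\eta\sigma).\tag{3}$$

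Match the items of each type to its slots uniformly at random, independently for different types. Let $X$ denote the excess placed in a slot. For a main bin $i$ containing a nonrigid slot, let $\sigma_i$ be its largest $\sigma$, put $\theta_i=\eta/\sigma_i$, and define
$$Z_i=\prod_{\text{slots in }i}\frac{1+\theta_iX}{1+\theta_i(e+\eta\sigma)}.$$

By Maclaurin's inequality, the expected product of $r$ positive numbers sampled without replacement is at most the $r$-th power of the population mean. With (3), this gives $\mathbb E Z_i\le1$.

The method of conditional expectations finds a matching with $\sum_iZ_i\le\mu$. It runs in polynomial time, because each conditional expectation of $Z_i$ is a known factor times a product of elementary symmetric means of explicit numbers.

Since $0\le\theta_iX\le\eta$ and $X\le\sigma$, we have $\ln(1+\theta_iX)\ge\theta_iX-(\theta_iX)^2\ge\theta_i(X-\eta\sigma)$. Therefore
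$$\theta_i\sum_{\text{slots in }i}(X-e-2\eta\sigma)\le\ln Z_i\le\ln\mu\le\lambda.$$
The weight placed in bin $i$ is thus at most $\sum(a+X)\le\sum v(\tau)+\lambda^7\sigma_i$. This is the load of its slots, which is at most $C_i$. Bins with only rigid slots are feasible as well.

**Tiny items.** By (3), the main bins still have total free capacity at least $R(\Pi)$. Delete the heaviest item with destination 0. By $(*)$, the others weigh at most $R(\Pi)$ in total. Pour them in sequence into the free space, and delete the at most $\mu-1$ items that are split. The lost profit is at most $\mu\cdot\varepsilon/\mu=\varepsilon$.

**Other blocks.** Let $B$ be a block other than $B_0$, with largest capacity $C$. Form a bin packing instance with bins of size $3C$. It contains the items sent to $B$, each of weight at most $C$, and one dummy item of size $3C-C_i$ for each $i\in B$.

Its configuration LP has value at most $|B|+1$. To see this, give the heaviest real item its own bin. By the prefix inequalities in $(*)$, the other real items can be matched fractionally to items of no smaller weight occurring in the configurations $y_{iS}$, $i\in B$. Substitute them for those items. Then add dummy $i$ to each configuration of bin $i$, using the empty configuration to make $\sum_Sy_{iS}=1$.

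Theorem 5 packs this instance into $|B|+O(L^2)$ bins. No two dummies share a bin, so the bins containing dummies give a feasible packing of $B$. Next Fit splits each other bin into at most six bins of size $C$. We are left with at most $b=O(L^2)$ *overflow* bins of size $C$ per block, and $b\le M$ because $E$ is large.

Every block with a successor has $M$ bins, each at least as large as all bins of the successor. Empty the $b$ least profitable bins of each such block, and then place the successor's overflow there. This loses at most a fraction $b/M=O(\varepsilon)$ of the profit. $\square$

## 6. A short list of plans

Let $F=2^{O(E\log^2(2\Lambda))}$, with a sufficiently large implied constant.

**Lemma 8.** In time $F\cdot|I|^{O(1)}$ one can list

- a family $\mathcal B$ of at most $F$ rigid plans, each with at most $\Lambda E$ slots and at most $F$ sub-multisets, and
- a set $\mathcal T$ of $2^{O(L^2)}$ types,

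such that the following holds. Some packable plan $\Pi^*$ with $\mathrm{LP}(\Pi^*)\ge\mathrm{OPT}-O(\varepsilon)$ consists of a member of $\mathcal B$ together with at most $\kappa$ further slots. These further slots have at most $D=O(E/L^2)$ types, all in $\mathcal T$.

*Proof.* Put $\pi_i=(1+\varepsilon)^i\varepsilon/\Lambda$ for $i\in\mathbb Z$. Divide the non-tiny items into classes according to the interval $(\pi_i,\pi_{i+1}]$ containing their profit. In an optimal solution, replace the items of each class by equally many lightest items of that class, breaking ties by index. This gives a feasible solution $S^*$ of profit at least $\mathrm{OPT}-\varepsilon$.

**Listing the big items.** The set of big items in $S^*$ is determined by its class counts $(c_i)_{i\ge0}$. With $u_i=(1+\varepsilon)^i/\Lambda$, these counts satisfy $\sum_i c_iu_i\le E$. The number of such vectors is at most
$$\exp(E)\prod_{i\ge0}\frac1{1-\exp(-u_i)}\le\exp(E)\prod_{i\ge0}\Big(1+\frac1{u_i}\Big)\le\exp(E)\prod_{r\ge0}(1+\Lambda2^{-r})^E.$$
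The last step uses $(1+\varepsilon)^E\ge2$. The right-hand side is $2^{O(E\log^2(2\Lambda))}$. Each candidate set has at most $\Lambda E$ items.

**Slots for the big items.** List the big items that $S^*$ packs in main bins by nonincreasing weight, say $w_1\ge w_2\ge\cdots$. Cut the list into runs of $E$, and delete the least profitable item of each complete run. This loses profit at most $\varepsilon$. The $i$-th survivor has original index at least
$$i+\lfloor(i-1)/E\rfloor=i+\lceil i/E\rceil-1.$$

Define $i_1=1$ and $i_{r+1}=i_r+\lceil i_r/E\rceil$. The survivors numbered $i_r,\dots,i_{r+1}-1$, as far as they exist, form group $r$. For each survivor $i$ in group $r$, create a rigid slot whose size is the weight of survivor $i_r$. Survivor $i$ fits in this slot. The size is at most $w_{i_{r+1}-1}\le w_i$, so the slot fits in the place of the original $i$-th item. Put it there.

We have $i_r=r$ for $r\le E$, and always $i_{r+1}\ge(1+\varepsilon)i_r$. Hence there are at most $G=O(E\log(2\Lambda))$ groups, each with at most $\Lambda$ slots. The resulting rigid plan has at most $(\Lambda+1)^G$ sub-multisets.

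Given the set of big items, this plan is determined by the number of survivors and the set of first items of the groups. The number of choices is at most
$$(\Lambda E+1)\sum_{i\le G}\binom{\Lambda E}{i}\le(\Lambda E+1)\,\Lambda^G(1+1/\Lambda)^{\Lambda E}=2^{O(E\log^2(2\Lambda))}.$$
Listing all choices, for all candidate sets, gives $\mathcal B$.

**Slots for the medium items.** If medium items exist, then $\Lambda=L^{81}$. Divide those that $S^*$ packs in main bins into $O(L)$ sets $J$, with profits in $(p/2,p]$ for $p=2^{-r}\varepsilon/\Lambda>\varepsilon/\mu$ and integers $r\ge0$. Each set has $|J|\le2/p\le\kappa$.

Apply Lemma 6 to each nonempty $J$ with
$$t=\Big\lceil\frac{\varepsilon}{pL}\Big\rceil\ge L^{80}=\lambda^{16}.$$
The filling loses profit at most $23tp=O(\varepsilon/L)$. Since $|J|/t\le2EL$, the number of types is
$$O\big(EL/\lambda+EL^2/\lambda+\lambda^4\big)=O(E/L^3).$$
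Over all sets $J$, we lose profit $O(\varepsilon)$ and use $O(E/L^2)$ types. The construction creates at most one slot per item, so there are at most $E\mu\le\kappa$ slots.

There are $O(EL)$ classes of medium items, and $S^*$ uses only items among the $E\mu$ lightest of each class. So all its medium items lie in a known set of size $E^{O(1)}$. By property 4 of Lemma 6, all types used lie in an explicit set $\mathcal T$ of size $(E\,2^H\lambda)^{O(1)}=2^{O(L^2)}$.

**The plan.** Let $\Pi^*$ be the union of all these slots. In each main bin, their load is at most the weight of the non-tiny items of $S^*$ in that bin. Hence $\Pi^*$ is packable, and $R(\Pi^*)$ is at least the weight of the tiny items that $S^*$ packs in main bins.

Add up the fillings above, set $x_{j0}=1$ for those tiny items, and keep the contents of all other bins. This is a solution of $\mathrm{LP}(\Pi^*)$ of value at least $\mathrm{OPT}-O(\varepsilon)$. $\square$

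## 7. The algorithm and the proof of Theorem 2

The search has two kinds of nodes.

**Planning nodes.** The root is the empty plan, and its children are the members of $\mathcal B$. Every other planning node is a plan $\Pi$ obtained from a member of $\mathcal B$ by at most $D$ *additions*. An addition chooses a type in $\mathcal T$ and adds between 1 and $\kappa$ slots of that type, and at least $1/\eta$ if the type is nonrigid.

The children of a non-root planning node are its extensions by one addition, if fewer than $D$ have been made, and the packing node $(\Pi,0,\Pi)$. A node with $R(\Pi)<0$ is pruned.

The bound of a planning node is $\mathrm{LP}^+(\Pi)$, which is $\mathrm{LP}(\Pi)$ with $x_{j0}$ allowed for *all* items. For $m\le M$, the root bound is exactly the surrogate bound of [4].

We have $\mathrm{LP}^+(\Pi)\ge\mathrm{LP}(\Pi')$ for every packable extension $\Pi'$ of $\Pi$. Indeed, spread a filling of $\Pi'$ evenly over the slots of each type. By (1), the fractional contents of the added slots weigh at most their volume. They can therefore be moved to the variables $x_{j0}$.

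**Packing nodes.** A packing node $(\Pi,i,S)$ records that the first $i$ main bins have received their slots, and that the multiset $S$ is still unplaced. Its bound is $\mathrm{LP}(\Pi)$.

For $i<\mu$, its children are the nodes $(\Pi,i+1,S\setminus S')$ with $S'\subseteq S$ and $\operatorname{load}(S')\le C_{i+1}$. A packing node whose triple has been generated before is discarded. When $(\Pi,\mu,\varnothing)$ is processed, its path gives a packing of $\Pi$. We then apply Lemma 7 and update the incumbent.

**Search.** Each LP is solved to within a factor $1-\varepsilon$, and the computed value divided by $1-\varepsilon$ serves as the node's bound. Always process an active node of largest bound. Stop when the incumbent is at least $1-\varepsilon$ times that bound, or when no node is active.

**Correctness.** By Lemma 8, there is a path from the root to $(\Pi^*,\mu,\varnothing)$. Every node on it has bound at least $\mathrm{LP}(\Pi^*)\ge\mathrm{OPT}-O(\varepsilon)$.

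If the final node of this path is processed, Lemma 7 gives an incumbent of profit $\mathrm{OPT}-O(\varepsilon)$. Otherwise, the furthest node of the path that has been generated is still active at termination. The stopping rule then gives an incumbent of profit at least $(1-\varepsilon)\mathrm{LP}(\Pi^*)$.

Since $\mathrm{OPT}\ge1/2$, dividing $\varepsilon$ by a constant yields a $(1-\varepsilon)$-approximation.

**Complexity.** We have $D\log(\kappa|\mathcal T|+1)=O(E)$. So the number of planning nodes is at most
$$1+F(\kappa|\mathcal T|+1)^D=F\cdot2^{O(E)}.$$
Each plan has at most $F(\kappa+1)^D=F\cdot2^{O(E)}$ sub-multisets. It therefore generates $F^{O(1)}$ packing nodes, counting discarded duplicates. In total, $F^{O(1)}$ nodes are generated.

Every plan has $E^{O(1)}$ slots, described by numbers of polynomial length. Each generated node thus takes time polynomial in $|I|$ and $E$. The total time is
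$$F^{O(1)}|I|^{O(1)}\le F^{O(1)}+|I|^{O(1)},$$
using $xy\le x^2+y^2$. Finally, $\Lambda\le\min(m,L)^{81}$, so
$$\log F=O\big(\varepsilon^{-1}\log^2(2+\min\{m,\log(1/\varepsilon)\})\big).$$
This proves Theorem 2. $\square$

**Remarks.** The node bound counts the entire search space, so it holds for any selection rule. The constants are large, and we make no claim about practical performance. For unbounded $m$, it remains open whether the factor $(\log\log(1/\varepsilon))^2$ can be removed.
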